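\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sL}{{\mathcal L}}

\begin{document}
\title[Massey products of arrangements]{Real hyperplane arrangements have essential Massey products at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every prime $p$ there is a hyperplane arrangement defined over $\Q$ whose complement has a non-vanishing Massey product modulo $p$. This answers a question of Matei. We determine the least length of such a product for arrangements over $\Q$, $\R$ and $\C$. We also construct line arrangements with non-vanishing products of every even length $n\geq4$, and of every length $n\geq 3$ when $p=2$.
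\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be the complement of a finite set of hyperplanes in a complex affine or projective space. By the work of E.~Brieskorn \cite{Br}, the space $X$ is formal over $\Q$, so its rational Massey products vanish. Although $H^*(X,\Z)$ has no torsion, much less is known about Massey products modulo a prime $p$. D.~Matei \cite{Ma} asked whether non-vanishing products occur for all $p$. On the basis of computations he also raised the following question \cite[Section 5, Question 1]{Ma}.

\begin{question}[Matei]\label{q:Matei}
Do all Massey products vanish when the hyperplanes have real equations?
\end{question}

We show that the answer is negative at every prime. For $p=2$ there is a very small counterexample: the complement of the ten lines
\[
x=\pm z,\quad x=\pm2z,\quad y=\pm z,\quad y=\pm2z,\quad x=\pm y
\]
in $\P^2(\C)$ has a non-vanishing triple product.

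All cohomology has coefficients in $\F_p$ unless indicated. A defining system for $\langle x_1,\dots,x_n\rangle$, $n\geq3$, is a family of cochains $a_{ij}$, for $1\leq i<j\leq n+1$ and $(i,j)\neq(1,n+1)$, such that $a_{i,i+1}$ represents $x_i$ and $\partial a_{ij}=\sum_l\pm a_{il}\cup a_{lj}$. (See \cite{May} for the signs.) The product is \emph{defined} if such a system exists. It is then the set of all classes $[\sum_l\pm a_{1l}\cup a_{l,n+1}]$, and $n$ is its \emph{length}.

\begin{defn}
A Massey product is \emph{essential} if it is defined and does not contain $0$. An arrangement is \emph{defined over} $K\subseteq\C$ if each of its hyperplanes has an equation with coefficients in $K$.
\end{defn}

\begin{thm}[= Theorem \ref{thm:least}]\label{thm:intro1}
Let $p$ be a prime and let $K$ be $\Q$, $\R$ or $\C$. The least length of an essential Massey product modulo $p$ in the complement of an arrangement defined over $K$ is $[K(\mu_p):K]+2$.
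\end{thm}

Thus the least length is $p+1$ over $\Q$, it is $4$ over $\R$ when $p$ is odd, and it is $3$ over $\C$. Longer products occur already for line arrangements.

\begin{thm}[= Theorem \ref{thm:lengths}]\label{thm:intro2}
Let $p$ be a prime and $n\geq3$. Assume that $p=2$ or that $n$ is even. Then the complement of some line arrangement in $\P^2(\C)$ has an essential $n$-fold Massey product of degree one classes modulo $p$.
\end{thm}

The closest earlier result is \cite[Theorem 4.1]{Ma}. It asserts that for odd $p$ the reflection arrangement of $G(p,1,3)$, which is not real, has an essential triple product. An analogue for $p=2$ is announced there without proof. However, the product exhibited in the arXiv version of that paper contains $0$ (see Remark \ref{rmk:Matei}). We therefore do not use this result, and we construct essential triple products for all $p$ in Theorem \ref{thm:triple}.

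J.~Cirici and G.~Horel \cite{CH} used Galois actions to prove vanishing theorems, which give the lower bound over $\Q$ in Theorem \ref{thm:intro1}. We show that this bound is attained by the pure braid groups. P.~Salvatore \cite{Sa} proved that the pure braid groups on at least four strands are not formal over $\F_2$, using an obstruction in Hochschild cohomology. For vanishing cup products modulo $p$ see \cite{Fa}, and for the relation between higher products and covering spaces see \cite{LMW}. We know of no earlier essential product of length greater than three in the complement of a hyperplane arrangement. For odd $p$ we do not decide whether odd lengths $n\geq5$ occur, and our triple products involve classes of degree greater than one.

Section 2 translates Massey products into unipotent representations. Section 3 relates the monomial arrangements to a fibre product of two free groups. In Section 4 we construct products of degree one classes and prove Theorem \ref{thm:intro2}. In Section 5 we allow classes of higher degree and prove Theorem \ref{thm:intro1}.

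\section{Massey products and unipotent representations}

\subsection{Unipotent representations}
Let $\U_{n+1}$ be the group of upper triangular unipotent matrices of size $n+1$ over $\F_p$. We write $E_{ij}$ for the matrix units, $J_k$ for the unipotent Jordan block of size $k$, and $[g,g']=gg'g^{-1}g'^{-1}$.

Let $\U^{(l)}$ be the subgroup of matrices whose first $l-1$ superdiagonals are zero. The $l$-th superdiagonal of $g\in\U^{(l)}$ is its \emph{leading term}. We have $[\U^{(k)},\U^{(l)}]\subseteq\U^{(k+l)}$, and the leading term of a commutator is the bracket of the leading terms.

Let $G$ be a group and $x_1,\dots,x_n\in H^1(G)$. A homomorphism $G\to\U_{n+1}$ has \emph{type} $(x_1,\dots,x_n)$ if its $(i,i+1)$-entry is $x_i$ for all $i$. Two homomorphisms $\rho',\rho''\colon G\to\U_n$ \emph{match} if the lower right block of size $n-1$ of $\rho'$ equals the upper left block of size $n-1$ of $\rho''$. A matching pair is the same thing as a homomorphism to $\U_{n+1}/\U^{(n)}$.

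\begin{lem}\label{lem:Dwyer}
\begin{enumerate}
\item The product $\langle x_1,\dots,x_n\rangle$ is defined if and only if there are matching homomorphisms of types $(x_1,\dots,x_{n-1})$ and $(x_2,\dots,x_n)$. It contains $0$ if and only if there is a homomorphism of type $(x_1,\dots,x_n)$.
\item Let $c\in H^k(G)$. For $\rho$ of type $(x_1,\dots,x_{n-1})$ let $M=\F_p^n$ be the associated module, $M_1$ its first coordinate line, and $M\to\F_p$ the last coordinate. Then $\langle x_1,\dots,x_{n-1},c\rangle$ is defined (resp.\ contains $0$) if and only if, for some such $\rho$, the class $c$ lifts to $H^k(G,M/M_1)$ (resp.\ to $H^k(G,M)$).
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Theorem 2.4]{Dw}; the signs there are removed by conjugating with a diagonal matrix. In (2) the cochains $a_{ij}$ with $j\leq n$ give $\rho$ in the same way. Up to signs, the remaining equations say that $(a_{i,n+1})_{i\geq2}$ is a cocycle with values in $M/M_1$. The value of the defining system is the obstruction to lifting this cocycle to $M$.
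\end{proof}

For a connected CW-complex $X$ with fundamental group $G$, the map $H^i(G)\to H^i(X)$ is bijective for $i=1$ and injective for $i=2$. Hence a product of degree one classes is essential in $X$ if and only if it is essential in $G$.

\begin{lem}\label{lem:commute}
Let $\rho$ have type $(x_1,\dots,x_n)$. Suppose that $\rho(\gamma)\in\U^{(l)}$ has leading term $\sum_i\beta_iE_{i,i+l}$. Then on the centralizer of $\gamma$ we have
\[
\beta_i\,x_{i+l}=\beta_{i+1}\,x_i\qquad(1\leq i\leq n-l).
\]
\end{lem}

\begin{proof}
The difference of the two sides at $g$ is the $(i,i+l+1)$-entry of $[\rho(\gamma),\rho(g)]$.
\end{proof}

\subsection{Arrangements}
Our reference is \cite{OT}. For an invertible function $f$ on an arrangement complement $X$, let $[f]\in H^1(X)$ be the pull-back of the generator of $H^1(\C^\times)$. These classes generate $H^*(X)$. If $f_1+f_2+f_3=0$, they satisfy the Arnold relation $[f_1][f_2]+[f_2][f_3]+[f_3][f_1]=0$.

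Now let $X$ be the complement of a line arrangement in $\P^2$ and let $G=\pi_1(X)$. The group $H_1(X,\Z)$ is generated by the meridians of the lines, with the single relation that their sum is zero. Let $P$ be a multiple point. Its \emph{local group} $G_P$ is the fundamental group of the intersection of $X$ with a small ball around $P$. It maps to $G$, canonically up to conjugation. The product $\gamma_P$ of the meridians at $P$ is central in $G_P$, and $G_P/\langle\gamma_P\rangle$ is free. Brieskorn's decomposition \cite{Br} of $H^2(X)$ gives the following.

\begin{lem}\label{lem:local}
A class in $H^2(G)$ which restricts to zero on every $G_P$ is zero. \qed
\end{lem}

The next lemma is the weight argument of \cite{CH}, applied to complex conjugation.

\begin{lem}\label{lem:real}
Let $p$ be odd and let $X$ be the complement of an arrangement defined over $\R$. Then $X$ has no essential triple product. Moreover, if $x_1,\dots,x_4\in H^1(X)$ and $x_ix_{i+1}=0$ for all $i$, then $\langle x_1,\dots,x_4\rangle$ is defined.
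\end{lem}

\begin{proof}
Conjugation acts on $H^k(X)$ by $(-1)^k$. By averaging, we may choose $a_{i,i+1}$ and $a_{i,i+2}$ to be eigenvectors with eigenvalues $(-1)^{|x_i|}$ and $(-1)^{|x_i|+|x_{i+1}|}$. The resulting cocycle for three consecutive classes has some degree $k$ and eigenvalue $(-1)^{k+1}$. Hence it is a coboundary.
\end{proof}

\section{Monomial arrangements}

\subsection{A fibre product of free groups}
Let $S=\P^1\setminus\{0,1,\infty\}$ and $F=\pi_1(S)$. Choose loops $g_1,g_2,g_3$ around $0,\infty,1$ with $g_1g_2g_3=1$. Let $\sigma_i$ be the class of $g_i$ in $H=H_1(S,\Z)$, which we write multiplicatively. We fix the basis $b,c$ of $H^1(F)$ whose values on $g_1,g_2,g_3$ are
\[
b=(1,0,-1),\qquad c=(1,1,-2).
\]

For $r\geq2$ let $X_r\subset\P^2$ be the complement of
\[
xyz(x^r-y^r)(y^r-z^r)(z^r-x^r)=0,
\]
and let $G=\pi_1(X_r)$. The multiple points are $r^2$ triple points, the three vertices of the coordinate triangle, and $3r$ double points on its sides. Put
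\[
Q=\{(f,f')\in F\times F\mid f\text{ and }f'\text{ have the same class in }H/H^r\}.
\]
If $f\in F$ has class $\sigma\in H$, define $\Delta_\sigma\colon F\to Q$ by $\Delta_\sigma(g)=(fgf^{-1},g)$. Up to conjugation in $Q$ this depends only on $\sigma$ modulo $H^r$.

\begin{lem}\label{lem:fibre}
There are a surjection $G\to Q$ and a labelling of the triple points by $\sigma\in H/H^r$ with the following properties.
\begin{enumerate}
\item The kernel of $G\to Q$ is normally generated by the elements $\gamma_\sigma$.
\item We have $G_\sigma/\langle\gamma_\sigma\rangle=F$, and this group maps to $Q$ by $\Delta_\sigma$.
\item At any other multiple point $P$ there is a central $\gamma\in G_P$ such that $G_P/\langle\gamma\rangle$ is free and $\gamma$ maps to an element of the form $(g^r,1)$ or $(1,g^r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the maps $t,t'\colon X_r\to S$ given by
\[
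t=\frac{x^r-y^r}{z^r-y^r},\qquad t'=\frac{x^{-r}-y^{-r}}{z^{-r}-y^{-r}}.
\]
They satisfy $t'/t=(z/x)^r$ and $(1-t')/(1-t)=(y/x)^r$. Let $W\to S\times S$ be the covering obtained by extracting $r$-th roots of $t'/t$ and $(1-t')/(1-t)$. Then $\pi_1(W)=Q$.

The preimage of the diagonal in $W$ consists of $r^2$ disjoint copies $C_\sigma$ of $S$. We take the base point on the copy where both roots equal $1$. We let $C_\sigma$ be the copy containing the end point of the lift of $(f,1)$, where $f$ has class $\sigma$.

Off the diagonal, the two ratios determine $t$ and $t'$. Hence $X_r=W\setminus\bigcup C_\sigma$. The $C_\sigma$ are the exceptional curves over the triple points, each with three points removed, and the meridian of $C_\sigma$ is $\gamma_\sigma$. This proves (1) and (2).

At a general point of a coordinate line, $t$ has a value in $S$, while $t'$ takes one of the values $0,1,\infty$ with multiplicity $r$. So at a double point we take for $\gamma$ the meridian of the coordinate line. On the exceptional curve over a vertex $P$ the roles of $t$ and $t'$ are exchanged, and we take $\gamma=\gamma_P$.
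\end{proof}

\begin{rmk}\label{rmk:Matei}
The product used in the proof of \cite[Theorem 4.1]{Ma} (arXiv version) is $\langle\alpha,\alpha,\beta\rangle$. Here $\alpha$ and $\beta$ vanish on the meridians of the coordinate planes, and they take the constant values $(1,-1,0)$ and $(0,1,-1)$ on the other three families. Both classes are therefore pulled back from $S$ by $t$. Since $H^2(S)=0$, this product contains $0$.
\end{rmk}

\subsection{A commutator formula}
Let $\widetilde S$ be the universal abelian covering of $S$. An element $u\in[F,F]$ lifts to a cycle $\tilde u$ on this oriented surface. For $u,v\in[F,F]$ we collect the intersection numbers in
\[
I(u,v)=\sum_{\sigma\in H}(\tilde u\cdot\sigma\tilde v)\,\sigma\in\Z[H].
\]
This is additive in each variable. Conjugating $u$ (resp.\ $v$) by an element of class $\sigma$ multiplies it by $\sigma$ (resp.\ $\sigma^{-1}$).

\begin{lem}\label{lem:formula}
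Let $\rho$ be a homomorphism on $G$ which sends every $\gamma_\sigma$ to a central element. Let $u,v\in[F,F]$, and let $u_1,v_2$ be the images under $\rho$ of lifts of $(u,1),(1,v)\in Q$. Then
\[
[u_1,v_2]^{\pm1}=\prod_{\sigma\in H}\rho(\gamma_\sigma)^{\tilde u\cdot\sigma\tilde v}.
\]
\end{lem}

\begin{proof}
The covering $\widetilde S\times\widetilde S\to S\times S$ factors through $W$. The preimage of the diagonal is the union of the graphs $\{(\sigma s,s)\}$, and the graph of $\sigma$ maps to $C_\sigma$. Up to a global sign, the torus $\tilde u\times\tilde v$ meets this graph with intersection number $\tilde u\cdot\sigma\tilde v$. Make the torus transverse to the graphs and remove a disc around each intersection point. The remaining surface maps to $X_r$. It expresses the commutator as a product of conjugates of the corresponding elements $\gamma_\sigma^{\pm1}$.
\end{proof}

Put $k=[g_1,g_2]$. The next lemma is the classical self-intersection of the Pochhammer contour; compare \cite{KY}.

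\begin{lem}\label{lem:Poch}
We have $I(k,k)=\sum_{i=1}^3\kappa_i(\sigma_i-\sigma_i^{-1})$ with $\kappa_i=\pm1$.
\end{lem}

\begin{proof}
The surface $S$ retracts onto a graph with two vertices joined by three edges. So $\widetilde S$ retracts onto the honeycomb graph, and $\tilde k$ is a hexagon. For $\sigma\neq1$ the hexagons $\tilde k$ and $\sigma\tilde k$ are disjoint unless $\sigma=\sigma_i^{\pm1}$, in which case they share one edge. Together with skew-symmetry this gives the formula with $\kappa_i\in\{0,\pm1\}$.

The symmetry of order three of $S$ shows that the $|\kappa_i|$ are equal. They are not all zero, because the images of the hexagons generate the first homology of the Fermat cubic, whose intersection form is non-zero.
\end{proof}

\section{Products of degree one classes}

\subsection{Products of length $q+1$}
Let $q>1$ be a power of $p$ and let $\zeta$ be a primitive $q$-th root of unity. We consider the $5q$ lines
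\[
V_i\colon x=\zeta^iz,\quad V_i'\colon x=2\zeta^iz,\quad H_i\colon y=\zeta^iz,\quad H_i'\colon y=2\zeta^iz,\quad D_i\colon x=\zeta^iy.
\]
For $q=2$ these are the ten lines of the Introduction. In this subsection $G$ is the fundamental group of their complement. Put
\[
F_0=(x^q-z^q)(y^q-2^qz^q),\qquad F_\infty=(x^q-2^qz^q)(y^q-z^q).
\]
Then $F_0-F_\infty=(1-2^q)z^q(x^q-y^q)$. Pencils of this kind are studied in \cite{BY}. As in \cite{CDS}, we have left the multiple line $z=0$ out of the arrangement. The function $F_0/F_\infty$ therefore induces a homomorphism
\[
\varphi\colon G\to\Gamma=\langle e_0,e_1,e_\infty\mid e_0e_1e_\infty=e_1^q=1\rangle\simeq\Z*\Z/q.
\]
Define $a,a'\in H^1(\Gamma)$ by the values $a=(-1,1,0)$ and $a'=(1,0,-1)$ on $e_0,e_1,e_\infty$. We use the same letters for their pull-backs to $G$.

At the triple points $V_i\cap H_j\cap D_{i-j}$ and $V_i'\cap H_j'\cap D_{i-j}$, the function $F_0/F_\infty$ is a ratio of local coordinates. So at such a point $P$ we have $\varphi(\gamma_P)=1$ and $\varphi(G_P)=\Gamma$. At the double points $V_i\cap H_j'$ and $V_i'\cap H_j$, the two commuting meridians have the same image under $\varphi$. Let $m_{ij}$ and $m_{ij}'$ be their respective quotients, with the meridian of $V_i$ or $V_i'$ as numerator.

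\begin{lem}\label{lem:kernel}
Let $N=\ker\varphi$. Then $N/[N,G]$ is generated by these elements $\gamma_P$ and $m_{ij}$. Modulo the $\gamma_P$ we have $m_{ij}=m_{ij}'$.
\end{lem}

\begin{proof}
Since $H_2(\Gamma,\Z)=0$, the group $N/[N,G]$ is the kernel of $H_1(G,\Z)\to H_1(\Gamma,\Z)$. Denote the meridians by lower case letters. Modulo the $\gamma_P$ we have $v_i+h_j=-d_{i-j}=v_i'+h_j'$, so $m_{ij}=m_{ij}'$. If we also kill the $m_{ij}$, then all $v_i,h_j'$ become one element $u$, all $v_i',h_j$ become one element $w$, and $d_i=-u-w$. The sum of all meridians becomes $q(u+w)$. So the quotient is $H_1(\Gamma,\Z)$.
\end{proof}

\begin{thm}\label{thm:q}
The product $\langle a,\dots,a,a'\rangle$, with $q$ copies of $a$, is essential.
\end{thm}

\begin{proof}
We use powers of a Jordan block, as in \cite{Sh} and \cite[Section 5]{MT}. Since $H_1(G,\Z)$ is free, the map $G\to\Gamma\to\Z/q$ with values $(-1,1,0)$ lifts to $\tilde a\colon G\to\Z$. Let $\rho'=J_{q+1}^{\tilde a}$. Since $J_q^q=1$, we can define $\rho''\colon\Gamma\to\U_{q+1}$ by
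\[
e_1\mapsto\operatorname{diag}(J_q,1),\qquad e_0\mapsto\operatorname{diag}(J_q^{-1},1)+E_{q,q+1}.
\]
Then $\rho'$ and $\rho''\varphi$ match, so the product is defined.

Suppose that $\rho\colon G\to\U_{q+2}$ has type $(a,\dots,a,a')$. Assume that $\rho(N)\subseteq\U^{(l)}$ for some $l$ with $2\leq l\leq q$; this holds for $l=2$. The entries of the leading term are homomorphisms $\beta_i\colon N/[N,G]\to\F_p$. For $\gamma\in N$, Lemma \ref{lem:commute} gives two statements.
\begin{enumerate}
\item If $\gamma$ commutes with an element on which $(a,a')=(0,-1)$, then $\beta_{q+1-l}(\gamma)=0$.
\item If $\gamma$ commutes with an element on which $(a,a')=(-1,1)$, then all $\beta_i(\gamma)$ vanish as soon as one does.
\end{enumerate}
Both apply to $\gamma_P$, so all $\beta_i(\gamma_P)$ are zero. The first applies to $m_{ij}'$ and the second to $m_{ij}$. By Lemma \ref{lem:kernel}, all the $\beta_i$ vanish identically. By induction $\rho(N)\subseteq\U^{(q+1)}$.

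Now let $d$ be a meridian of $D_0$. Then $d^q\in N$. But $\rho(d)^q=1+(\rho(d)-1)^q$ has $(1,q+1)$-entry $a(d)^q=1$. This is a contradiction.
\end{proof}

\subsection{Products of arbitrary length}
We return to the notation of Section 3. Let $n\geq4$ and let $r\geq n$ be a power of $p$. Put
\[
m=\lfloor(n-4)/2\rfloor,\qquad\lambda=m+1\in\F_p.
\]
We regard $b$ and $c$ as classes on $Q$ through either projection. Choose $d\colon F\to\F_p$ with $d(fg)=d(f)+d(g)+c(f)b(g)$. Then
\[
h(f,f')=d(f')-d(f)+\lambda c(f)
\]
is a homomorphism on $Q$, and it does not depend on the choice of $d$. A direct computation gives
\begin{equation}\label{eq:h}
h(k,1)=1,\qquad h\circ\Delta_\sigma=(b(\sigma)+\lambda)\,c-c(\sigma)\,b.
\end{equation}
We study the $n$-fold product $\langle h,b,\dots,b,c,c\rangle$ in $G=\pi_1(X_r)$, with $n-3$ copies of $b$.

\begin{prop}\label{prop:defined}
This product is defined.
\end{prop}

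\begin{proof}
Lift $b$ to $\tilde b\colon F\to\Z$. Since $F$ is free, there is a map $\eta\colon F\to\F_p[s]/(s^{n-1})$ with
\[
\eta(fg)=\eta(f)(1+s)^{\tilde b(g)}+\eta(g),\qquad\eta\equiv c+d\,s\pmod{s^2}.
\]
In this ring $(1+s)^r=1$. Hence the map
\[
\eta'(f,f')=s^{-1}(\eta(f')-\eta(f))+\lambda\eta(f)\in\F_p[s]/(s^{n-2})
\]
satisfies the same identity on $Q$, and its constant term is $h$. Write it as a row vector of coefficients. Then
\[
\rho'(f,f')=\begin{pmatrix}1&\eta'(f,f')\\0&J_{n-2}^{\tilde b(f)}\end{pmatrix}
\]
is a homomorphism of type $(h,b,\dots,b)$.

Choose also $\rho''\colon F\to\U_n$ of type $(b,\dots,b,c,c)$ with upper left block $J_{n-2}^{\tilde b}$, and pull it back to $Q$ by the first projection. Then $\rho'$ matches the upper left block of size $n-1$ of $\rho''$. We obtain $\bar\rho\colon Q\to\U_n/\U^{(n-1)}$ of type $(h,b,\dots,b,c)$.

Since $r\geq n$, we have $\eta(g^r)=0$ and $\rho''(g^r)=1$ for all $g\in F$. So $\bar\rho$ kills $(g^r,1)$ and $(1,g^r)$. By Lemma \ref{lem:fibre}, its restriction to every local group factors through a free group. By Lemma \ref{lem:local}, the obstruction to lifting $\bar\rho$ to a homomorphism $G\to\U_n$ is zero. Such a lift matches $\rho''$.
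\end{proof}

\begin{lem}\label{lem:rigid}
Let $\rho\colon G\to\U_{n+1}$ have type $(h,b,\dots,b,c,c)$. Then $\rho(\gamma_\sigma)\in\U^{(n-1)}$, and its leading term $\varepsilon_\sigma E_{1,n}+\delta_\sigma E_{2,n+1}$ satisfies
\[
c(\sigma)\delta_\sigma=0,\qquad\varepsilon_\sigma=(b(\sigma)+\lambda)\delta_\sigma.
\]
\end{lem}

\begin{proof}
The classes $b,c$ are linearly independent on $G_\sigma$. Consider first the lower right block of size $n$, which has type $(b,\dots,b,c,c)$. Suppose that in this block $\gamma_\sigma$ has a non-zero leading term on the $l$-th superdiagonal, with $l\leq n-2$. By Lemma \ref{lem:commute}, all entries of this term are non-zero, and the word $b\cdots bcc$ has period $l$. This is impossible, since a proper non-empty suffix of this word contains more letters $c$ than the prefix of the same length.

So outside its first row, $\rho(\gamma_\sigma)-1$ is a multiple of $E_{2,n+1}$. Lemma \ref{lem:commute} with $i=1$ now shows successively that the $(1,l+1)$-entry is zero for $l\leq n-2$. For $l=n-1$ it gives $\varepsilon_\sigma c=\delta_\sigma\,h\circ\Delta_\sigma$. We conclude by \eqref{eq:h}.
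\end{proof}

\begin{prop}\label{prop:nonzero}
If $n$ is even or $p=2$, then $\langle h,b,\dots,b,c,c\rangle$ does not contain $0$.
\end{prop}

\begin{proof}
Suppose that $\rho$ is as in Lemma \ref{lem:rigid}. We work in $\U_{n+1}/\U^{(n)}$, where the $\rho(\gamma_\sigma)$ are central. We write $f_1,f_2,f_\Delta$ for the images of lifts of $(f,1),(1,f),(f,f)$, whenever these pairs lie in $Q$. These images are well defined modulo the central subgroup $\U^{(n-1)}$. Extend $\varepsilon$ and $\delta$ linearly to $\Z[H]$. By Lemma \ref{lem:formula},
\begin{equation}\label{eq:comm}
[u_1,v_2]=1\pm\bigl(\varepsilon(I(u,v))E_{1,n}+\delta(I(u,v))E_{2,n+1}\bigr).
\end{equation}

Let $\tau=g_1g_2^{-1}$, so that $b(\tau)=1$ and $c(\tau)=0$. Put
\[
v=[\tau,[\tau,\dots,[\tau,k]\dots]]\quad(m\text{ copies of }\tau),\qquad I_0=I(v,v)=(2-\tau-\tau^{-1})^mI(k,k).
\]
We claim that
\begin{equation}\label{eq:support}
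\varepsilon(I_0)=0,\qquad\varepsilon(\tau I_0)=\delta(\tau I_0).
\end{equation}
By Lemma \ref{lem:rigid}, only the terms $\sigma$ with $c(\sigma)=0$ contribute. If $p$ is odd, there are none, by Lemma \ref{lem:Poch}. If $p=2$, these terms of $I_0$ add up to $(\tau+\tau^{-1})^m(\sigma_3+\sigma_3^{-1})$ modulo $2$. So $b(\sigma)+\lambda=0$ on them, and $b(\sigma)+\lambda=1$ on their translates by $\tau$. This proves \eqref{eq:support}.

Next we compute leading terms. By \eqref{eq:h}, the leading terms of $\tau_\Delta$, $k_1$ and $k_\Delta$ are
\[
E_{23}+\dots+E_{n-2,n-1},\qquad E_{12},\qquad E_{n-2,n}-\lambda E_{13}.
\]
Hence $v_1\in\U^{(m+1)}$ has leading term $\pm E_{1,m+2}$, and $v_\Delta\in\U^{(m+2)}$ has leading term $E_{n-2-m,n}\pm\lambda E_{1,m+3}$. Note also that $v_\Delta=v_2v_1$ up to a central factor, so $[v_1,v_\Delta]=[v_1,v_2]$.

\medskip\noindent
{\bf Case 1:} $n=2m+4$. The leading term of $[v_1,v_\Delta]$ is $\pm E_{1,n}$. This contradicts \eqref{eq:comm} and \eqref{eq:support}.

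\medskip\noindent
{\bf Case 2:} $n=2m+5$ and $p=2$. Put $w=[\tau,v]$, so that $I(w,v)=(\tau-1)I_0$. We may take $w_1=[\tau_\Delta,v_1]$, which has leading term $E_{1,m+3}$.

Consider first the lower right block of size $n$. There $k_1,k_2\in\U^{(2)}$. So $v_1,v_2\in\U^{(m+2)}$ and $w_1\in\U^{(m+3)}$, and therefore $[w_1,v_2]=1$. Also $[v_1,v_\Delta]=1$ in this block, because the leading term $E_{m+3,n}$ of $v_\Delta$ lies neither in row $2$ nor in column $n+1$. By \eqref{eq:comm} we obtain $\delta(I_0)=\delta(\tau I_0)=0$. By \eqref{eq:support} we get $\varepsilon((\tau-1)I_0)=0$.

Now pass to the upper left block of size $n$. We have just shown that $w_1$ commutes with $v_2$ there. The leading terms of $v_1$ and $w_1$ have square zero, and $p=2$. Hence $v_1^2\in\U^{(n-2)}$ and $w_1^2=1$. The first and last superdiagonal entries of $\tau_\Delta$ are zero, so $\tau_\Delta$ centralizes $\U^{(n-2)}$. Thus
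\[
1=[\tau_\Delta,v_1^2]=w_1\cdot v_1w_1v_1^{-1},
\]
and $w_1$ commutes with $v_1$. It follows that $w_1$ commutes with $v_\Delta$. But the bracket of their leading terms is $E_{1,n}$, a contradiction.
\end{proof}

\begin{thm}\label{thm:lengths}
Let $p$ be a prime and $n\geq3$. Assume that $p=2$ or that $n$ is even. Then the complement of some line arrangement in $\P^2(\C)$ has an essential $n$-fold Massey product of degree one classes modulo $p$.
\end{thm}

\begin{proof}
For $n=3$ use Theorem \ref{thm:q} with $q=2$. For $n\geq4$ use Propositions \ref{prop:defined} and \ref{prop:nonzero}.
\end{proof}

\subsection{Regular polygons}
Let $p\geq5$ and let $\zeta$ be a primitive $p$-th root of unity. Let $Y$ be the complement of the $2p$ lines
\[
L_i\colon\zeta^iz_0-z_1+\zeta^{-i}z_2=0,\qquad M_i\colon z_2=\zeta^iz_0\qquad(i\in\F_p).
\]
After the substitution $(z_0,z_1,z_2)=(x+\sqrt{-1}\,y,\;2z,\;x-\sqrt{-1}\,y)$, these are the sides and the axes of a regular $p$-gon. So this arrangement is defined over $\R$. Its multiple points are the centre, the triple points $L_i\cap L_j\cap M_{i+j}$ for $i\neq j$, and the double points $L_i\cap M_{2i}$.

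Define $a,e\in H^1(Y)$ by their values on the meridians:
\[
a(L_i)=1,\quad a(M_i)=-2,\qquad e(L_i)=i,\quad e(M_i)=-i.
\]

\begin{thm}\label{thm:polygon}
The product $\langle e,e,a,a\rangle$ is essential.
\end{thm}

\begin{proof}
At the centre and at the triple points, both classes vanish on $\gamma_P$. At the double points they are proportional. So $e\cup a=0$ by Lemma \ref{lem:local}, and the product is defined by Lemma \ref{lem:real}.

Map $X_p$ to $Y$ by $[z_0:z_1:z_2]=[1:u+v:uv]$, where $u=x/y$ and $v=y/z$. It suffices to show that $G=\pi_1(X_p)$ has no homomorphism $\rho$ of type $(e,e,a,a)$. Suppose that it has one.

At the triple point $(u,v)=(\zeta^i,\zeta^j)$, the classes $a$ and $e$ take the values $(1,1,-2)$ and $(i,j,-i-j)$ on the three meridians. So they factor through $Q$, and $a\circ\Delta_\sigma=c$ for all $\sigma$. Also $e$ vanishes on the diagonal, which corresponds to $i=j=0$. Put $\mu=e(k,1)$. We have $\Delta_\sigma(g)=([f,g],1)(g,g)$, and $k$ generates $[F,F]/[F,[F,F]]$. Therefore
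\[
e\circ\Delta_\sigma=\mu\,(b(\sigma)c-c(\sigma)b).
\]
The left side is non-zero for some $\sigma$, so $\mu\neq0$.

Assume that all $\rho(\gamma_\sigma)$ lie in $\U^{(l)}$, where $l=2$ or $3$; this holds for $l=2$. By Lemma \ref{lem:commute}, the entries of the leading terms satisfy
\[
\beta_i(\sigma)\,c=\beta_{i+1}(\sigma)\,e\circ\Delta_\sigma.
\]
So the last entry $\beta(\sigma)=\beta_{5-l}(\sigma)$ is zero unless $c(\sigma)=0$. If it is zero, then so are the others.

Let $f$ have class $\sigma$ and put $k'=fkf^{-1}$. Consider the lower right block of size $l+1$, of type $(a,a)$ or $(e,a,a)$. In this block all the $\gamma_{\sigma'}$ become central. Lifts of $(k',1)$ and of $\Delta_\sigma(k)=(k',k)$ commute there. This is clear for $l=2$, and for $l=3$ their leading terms are multiples of $E_{12}$ and $E_{13}$. Lemma \ref{lem:formula} gives $\beta(\sigma I(k,k))=0$.

Given $\sigma_0$ with $c(\sigma_0)=0$, take $\sigma=\sigma_0\sigma_3^{-1}$. One term of $\sigma I(k,k)$ is $\pm\sigma_0$. On the other five, $c$ takes the values $1$, $3$ or $4$, which are non-zero. So $\beta(\sigma_0)=0$. We conclude that all $\rho(\gamma_\sigma)$ lie in $\U^{(4)}$.

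The upper left block of $\rho$, of type $(e,e,a)$, therefore factors through $Q$. The commuting elements $(k',1)$ and $\Delta_\sigma(k)$ have leading terms $\mu(E_{12}+E_{23})$ and $-\mu c(\sigma)E_{24}$. Their bracket is non-zero when $c(\sigma)\neq0$. This is a contradiction.
\end{proof}

\section{Products of classes of higher degree}

\subsection{Pure braid groups}
Let ${\rm Conf}_N$ be the space of $N$ distinct ordered points in $\C$. It is the complement of an arrangement defined over $\Q$, and it is a classifying space for the pure braid group. We write $A_{ij}$ for Artin's generators and $\omega_{ij}=[z_i-z_j]$.

Let $q>1$ be a power of $p$. Let $Y$ be the space of distinct non-zero numbers $x_1,\dots,x_{q+1},x_*$. It is homotopy equivalent to ${\rm Conf}_{q+3}$, and we label the strand at the origin by $o$. Let $T=(\C^\times)^{q+1}$, with basic classes $\theta_1,\dots,\theta_{q+1}$, and let $X=Y\times T$.

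For $1\leq j\leq q+1$ put $I_j=\{1,\dots,q+1\}\setminus\{j\}$. Let $\Phi_j$ be an oriented forest consisting of a spanning tree on $I_j$ and the edge $(j,*)$. In this subsection we put
\[
a=[x_1\cdots x_{q+1}/x_*],\qquad c_j=\prod_{(i,i')\in\Phi_j}[1-x_i/x_{i'}],\qquad c=\sum_jc_j\theta_j\in H^{q+1}(X).
\]

\begin{lem}\label{lem:abelian}
Let $\rho\colon\pi_1(X)\to\U_{q+1}$ have type $(a,\dots,a)$, and let $R=\F_p[s]/(s^{q+1})$. Then the associated module is $R$, with the action given by a character $H_1(X,\Z)\to R^\times$ which is congruent to $1+as$ modulo $s^2$.
\end{lem}

\begin{proof}
Order the strands as $1,o,2,\dots,q+1,*$. Let $z$ be the full twist on all strands but the last. Then $a(z)=1$. So $s=\rho(z)-1$ is a regular nilpotent matrix, and its centralizer is $R=\F_p[s]$. If $\rho(g)\in R$ and $a(g)\neq0$, then the centralizer of $\rho(g)$ is again $R$.

The element $z$ commutes with $\pi_1(T)$, with the full twist $z'$ on all strands, and with the generators not involving $*$. So these map to $R$. Next, $A_{i*}$ commutes with $A_{1o}$ for $i\geq2$, and $A_{1*}$ commutes with $A_{o2}$. So these generators map to $R$ too. Finally, $A_{o*}$ is a word in $z$, $z'$ and the $A_{i*}$.
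\end{proof}

\begin{prop}\label{prop:braid}
The product $\langle a,\dots,a,c\rangle$, with $q$ copies of $a$, is essential in $X$.
\end{prop}

\begin{proof}
Let $B_j$ be the space of pairs consisting of distinct non-zero numbers $(x_i)_{i\in I_j}$ and distinct non-zero numbers $(x_j,x_*)$, each tuple taken up to scaling. It is a smooth affine variety of dimension $q$, and $c_j$ is pulled back from it. Let $\tilde a$ be the integral class of $x_1\cdots x_{q+1}/x_*$. As $|I_j|=q$, the reduction of $\tilde a$ modulo $q$ is pulled back from $B_j$. So is the local system $J_q^{\tilde a}$. Since $B_j$ has no cohomology in degree $q+1$, the class $c_j$ lifts to this local system. Hence $c$ lifts as well. The product is defined, by Lemma \ref{lem:Dwyer}(2) with $\rho=J_{q+1}^{\tilde a}$.

Suppose that the product contains $0$. Then $c$ lifts to $H^{q+1}(X,R)$ for a character $\rho$ as in Lemma \ref{lem:abelian}. Let $\Gamma\subseteq H_1(X,\Z)$ be generated by $H_1(T,\Z)$, the $A_{ii'}$ with $i,i'\neq o$, and the sums $\sum_{i\in I_j}A_{oi}$. Then $a$ vanishes on $\Gamma$.

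The group $\Gamma$ contains all differences $A_{oi}-A_{oj}$ with $1\leq i,j\leq q+1$, and hence it contains $qA_{o1}$. Since $\rho(qA_{o1})=1+s^q$, the character $\rho$ is non-trivial on $\Gamma$. Write
\[
\rho|_\Gamma\equiv1+\beta s^l\pmod{s^{l+1}},\qquad 0\neq\beta\colon\Gamma\to\F_p,\quad l\leq q.
\]
Let $Z\to X$ be a map which sends $H_1(Z,\Z)$ into $\Gamma$. On $Z$, the quotient of $R$ by the span of the $s^i$ with $i\neq0,l$ is the extension of $\F_p$ by $\F_p$ with class $\beta$. Hence $\beta\cup c=0$ on $Z$. We apply this twice.

First let all the $x_i$, including $x_*$, lie in a small disc around $1$. Thus $Z\simeq{\rm Conf}_{q+2}\times T$. The class $c_j$ restricts to $\omega_{\Phi_j}=\prod_{(i,i')\in\Phi_j}\omega_{ii'}$. These monomials are linearly independent, because they belong to different flats. Write $\beta|_Z=\beta'+\sum\beta_j\theta_j$. The terms of $\beta\cup c$ which are quadratic in the $\theta_j$ give $\beta_j=0$ for all $j$. The linear terms give $\beta'\omega_{\Phi_j}=0$ for all $j$. Let $\{i,i'\}$ join the two components of $\Phi_j$. The residue of $\beta'\omega_{\Phi_j}$ along $x_i=x_{i'}$ is $\beta(A_{ii'})$ times the non-zero monomial of a spanning tree. Every pair joins the two components of some $\Phi_j$, so $\beta'=0$.

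Next fix $j$. Keep $x_j,x_*$ near $1$, and put $x_i=\epsilon\,\xi y_i$ for $i\in I_j$. Here $\epsilon>0$ is small, $|\xi|=1$, and the $y_i$ are distinct and near $1$. Let only the $j$-th coordinate of $T$ vary. On this space $Z\simeq S^1\times{\rm Conf}_q\times{\rm Conf}_2\times\C^\times$ we have
\[
c=\omega_{\Phi_j}\theta_j,\qquad\beta=\beta\Bigl(\sum_{i\in I_j}A_{oi}\Bigr)[\xi].
\]
So $\beta$ vanishes on the remaining generators of $\Gamma$. This is a contradiction.
\end{proof}

\begin{thm}\label{thm:braid}
Let $q>1$ be a power of $p$. For $N\geq2q+4$, the space ${\rm Conf}_N$ has an essential $(q+1)$-fold Massey product modulo $p$.
\end{thm}

\begin{proof}
The space $X$ is a homotopy retract of ${\rm Conf}_N$. Indeed, add a point close to each $x_j$, in the direction given by the $j$-th coordinate of $T$, and add any further points far away. An essential product remains essential after pull-back along a retraction.
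\end{proof}

\subsection{Triple products}
Let $\mathbf a,\mathbf b,\mathbf c$ be matrices over $H^1(V)$ for a space $V$. Assume that $\mathbf a$ is a row and that $\mathbf{ab}=0$ and $\mathbf{bc}=0$. Choose representing cocycles. The matric Massey product \cite{May} consists of the classes of $\mathbf aE+D\mathbf c$, where $\partial D=\mathbf{ab}$ and $\partial E=\mathbf{bc}$.

\begin{lem}\label{lem:torus}
If this matric product does not contain $0$, then $V\times T$ has an essential triple product for some torus $T$.
\end{lem}

\begin{proof}
Let $H^1(T)$ have a basis consisting of three families $\theta_j,\eta_k,\xi_l$, indexed by the columns of $\mathbf a,\mathbf b,\mathbf c$. Let $\Theta$ and $\Omega$ be the products of all $\theta_j$ and of all $\eta_k$. Define signed monomials $\theta_j^*,\eta_k^*$ by $\theta_i\theta_j^*=\delta_{ij}\Theta$ and $\eta_i\eta_k^*=\delta_{ik}\Omega$. The cochain algebra of $V\times T$ is quasi-isomorphic to $C^*(V)\otimes H^*(T)$. Put
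\[
x=\sum a_j\theta_j,\qquad y=\sum b_{jk}\theta_j^*\eta_k,\qquad z=\sum c_{kl}\eta_k^*\xi_l.
\]
Then $xy=\pm\sum(\mathbf{ab})_k\Theta\eta_k$ and $yz=\pm\sum(\mathbf{bc})_{jl}\theta_j^*\Omega\xi_l$. So $\langle x,y,z\rangle$ is defined.

The elements $x,y,z$ are homogeneous in each of the three families. If the product contains $0$, we may therefore replace the defining system by its components of the appropriate degrees. These have the form $\pm\sum D_k\Theta\eta_k$ and $\pm\sum E_{jl}\theta_j^*\Omega\xi_l$. The value is then $\pm\sum(\mathbf aE+D\mathbf c)_l\Theta\Omega\xi_l$, which is non-zero by hypothesis.
\end{proof}

\begin{thm}\label{thm:triple}
For every prime $p$, some arrangement defined over $\Q(\mu_p)$ has an essential triple Massey product modulo $p$.
\end{thm}

\begin{proof}
Put $u=x/y$, $v=y/z$, $w=z/x$, and $\zeta=e^{2\pi\sqrt{-1}/p}$. Let $V$ be the subset of the torus $\{uvw=1\}$ where none of $u,v,w$ lies in $\mu_p\cup\{2\}$. This is the complement of $3p+6$ lines.

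Let $\Lambda$ be the character group of the torus modulo $p$. Let $\sL$ be the reduction modulo $p$ of the local system of all branches of the functions $\log\chi/2\pi\sqrt{-1}$, where $\chi$ runs over the characters. We have an extension
\[
0\to\F_p\to\sL\to\Lambda\to0,
\]
whose class in the basis $u,v$ is the row $\mathbf a=([u],[v])$. For $i\in\Z/p$ put
\[
e^u_i=[1-\zeta^i/u],\qquad e^v_i=[v-\zeta^i],\qquad e^w_i=[w-\zeta^i].
\]
The columns of $\mathbf b$ are the $3p$ classes $e^\chi_i\otimes\chi\in H^1(V)\otimes\Lambda$, for $\chi\in\{u,v,w\}$. Since $[\chi]e_i^\chi=0$, they lift to classes $\nu^\chi_i\in H^1(V,\sL)$. Consider the expressions
\begin{gather}
\nu^\chi_i\cup[\chi-2],\label{eq:R1}\\
\nu^u_i\cup(e^v_j-e^w_k+[w])-\nu^v_j\cup e^w_k+\nu^w_k\cup e^v_j\qquad(i+j+k=0).\label{eq:R2}
\end{gather}
Each expression gives a column of $\mathbf c$, formed by the coefficients of the $\nu^\chi_i$.

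We check that $\mathbf{bc}=0$, that is, that these expressions map to zero in $H^2(V)\otimes\Lambda$. This is clear for \eqref{eq:R1}. For \eqref{eq:R2} put $v'=v/\zeta^j$ and $w'=w/\zeta^k$. The Arnold relation for $1-v'w'=w'(1-v')+(1-w')$ gives
\[
e^u_i(e^v_j-e^w_k+[w])=-e^v_je^w_k.
\]
So the image of \eqref{eq:R2} is $-e^v_je^w_k\otimes uvw=0$.

A choice of $D$ gives a choice of the lifts $\nu^\chi_i$, and the above expressions are then the images of the entries of $\mathbf aE+D\mathbf c$ in $H^2(V,\sL)$, up to sign. By Lemma \ref{lem:torus} it suffices to show that they cannot all vanish. Suppose that they do.

The system $\sL$ extends over the whole torus. So $\nu^\chi_i$ has a residue along each removed curve, namely its value on a meridian, and this is a flat section of $\sL$ on that curve. Evaluate \eqref{eq:R1} at the double points where $\chi=2$ meets a curve $\chi'=\zeta^j$ with $\chi'\neq\chi$. We find that $\nu^\chi_i$ has no residue along these curves.

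The residue of $\nu^\chi_i$ along $\chi=\zeta^i$ maps to $\chi\in\Lambda$. It is therefore represented by a branch of $\log\chi/2\pi\sqrt{-1}$, unique modulo $p\Z$. Let $\ell^\chi(i)\in(i/p+\Z)/p\Z$ be the constant value of this branch on the curve.

Let $P=(\zeta^i,\zeta^j,\zeta^k)$. Evaluate \eqref{eq:R2} on the torus spanned by $\gamma_P$ and the meridian of $v=\zeta^j$. We obtain the sum of the three residues, so
\[
\ell^u(i)+\ell^v(j)+\ell^w(k)\equiv0\pmod{p\Z}\qquad(i+j+k=0).
\]
Taking $k=0$ and $k=-1$, we see that $\ell^u(i+1)-\ell^u(i)$ is congruent to a number $d\in1/p+\Z$ which does not depend on $i$. Summing over $i$ gives $pd\in p\Z$. This is a contradiction.
\end{proof}

\subsection{The least length}

\begin{thm}\label{thm:least}
Let $p$ be a prime and let $K$ be $\Q$, $\R$ or $\C$. The least length of an essential Massey product modulo $p$ in the complement of an arrangement defined over $K$ is $[K(\mu_p):K]+2$. In particular, Question \ref{q:Matei} has a negative answer at every prime.
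\end{thm}

\begin{proof}
For $K=\C$ this is Theorem \ref{thm:triple}.

An arrangement defined over $\Q$ has no essential product of length $n$ with $3\leq n\leq p$. This is \cite[Theorem 8.11(i)]{CH}, applied over $\Q_\ell$ for a prime $\ell$ which is a primitive root modulo $p$; see also \cite[Example 8.15]{CH}. Length $p+1$ occurs by Theorem \ref{thm:braid}.

Finally let $K=\R$. For $p=2$ we use Theorem \ref{thm:q} with $q=2$. For odd $p$, length $3$ is excluded by Lemma \ref{lem:real}. Length $4$ occurs by Theorem \ref{thm:braid} if $p=3$, and by Theorem \ref{thm:polygon} if $p\geq5$.
\end{proof}

\end{document}
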